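\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathrm d}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\vl}{\mathbf v_{\mathrm L}}
\newcommand{\vr}{\mathbf v_{\mathrm R}}
\newcommand{\jl}{\mathcal J_{\mathrm L}}
\newcommand{\jr}{\mathcal J_{\mathrm R}}

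\begin{document}

\title[Scattering in a subcritical channel]{A short proof of the scattering theorem for internal waves in a 2D subcritical channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wang and Wunsch constructed the scattering matrix for internal waves in a subcritical channel, and proved that it is unitary and agrees with ray tracing up to a smoothing operator. We give a simpler proof. Ray tracing produces exact solutions whose incoming data are wrong by a skew-adjoint operator $\bK$. Since $\Id+\bK$ is automatically invertible, the scattering matrix is the ray-tracing operator composed with $(\Id+\bK)^{-1}$. Neither Fredholm theory nor wavefront sets are needed.
\end{abstract}

\maketitle

\section{Introduction}

In the linear approximation, the stream function $\psi$ of a uniformly stratified planar fluid obeys the Poincar\'e equation $(\partial_t^2\Delta+\partial_{x_2}^2)\psi=0$ and vanishes on the walls. See \cite{DWZ} for background and for the theory in bounded domains. This note concerns the channel
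\[
\Omega=\{x\in\RR^2\mid G(x_1)<x_2<0\},
\]
where $G$ is smooth, negative, and equal to $-\pi$ outside $[-R_0,R_0]$. Waves $\psi=e^{i\lambda t}u(x)$ of frequency $\lambda\in(0,1)$ correspond to solutions of the hyperbolic problem
\begin{equation}\label{stationary}
P(\lambda)u=0,\quad u|_{\partial\Omega}=0,\qquad P(\lambda):=-\lambda^2\partial_{x_1}^2+(1-\lambda^2)\partial_{x_2}^2.
\end{equation}

Our aim is to simplify the proof of the following result of Li, Wang and Wunsch \cite{LWW}. Its precise form is Theorem~\ref{t-matrix}.

\begin{theorema}
Over a subcritical bottom, every incoming wave in $L^2$ belongs to exactly one solution of \eqref{stationary}. The operator sending it to the outgoing wave is unitary for the $\mathring H^{-1/2}$ norm, and ray tracing computes this operator up to a smoothing error.
\end{theorema}

We first recall the geometry. The characteristics of $P(\lambda)$ have slopes $\pm c$, where $c:=\sqrt{1-\lambda^2}/\lambda$.

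\begin{definition}
The channel is \emph{subcritical} for $\lambda$ if $\max|G'|<c$.
\end{definition}

In that case $\sigma_\pm(x_1):=x_1\pm G(x_1)/c$ are increasing diffeomorphisms of $\RR$, and so is the \emph{bounce map}
\[
b:=\sigma_-\circ\sigma_+^{-1}.
\]
The ray that leaves $(\theta,0)$ with slope $-c$ and reflects off the bottom returns to the surface at $(b(\theta),0)$. The displacement $b(\theta)-\theta=-2G(\sigma_+^{-1}(\theta))/c$ has a positive lower bound, and it equals $2\pi/c$ for $|\theta|\ge R_0+\pi/c$.

Fix $M>R_0+3\pi/c$, an interval $\jl=(a,a+2\pi/c)\subset(-\infty,-M)$, and an integer $N$ with $\jr:=b^N(\jl)\subset(M,\infty)$. Both of these \emph{fundamental intervals} have length $2\pi/c$, and reduction modulo $2\pi/c$ identifies each with $\TT_\lambda:=\RR/(2\pi/c)\mathbb Z$. Put $\bb:=b^N$. This map commutes with $b$, which is the translation by $2\pi/c$ near $a$ and near $\bb(a)$. Hence $\bb(\theta+2\pi/c)=\bb(\theta)+2\pi/c$ near $a$, and $\bb:\jl\to\jr$ induces a smooth orientation-preserving diffeomorphism of $\TT_\lambda$. We write $\bb^*$ and $\bb^{-*}$ for the pullbacks of one-forms by $\bb$ and $\bb^{-1}$, and $\Pi^\pm$ for the projections onto the strictly positive and strictly negative Fourier modes.

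\begin{definition}
The \emph{Neumann data} of $u$ are the one-forms
\[
\bv_\bullet:=-\tfrac2c\,\partial_{x_2}u|_{\mathcal J_\bullet\times\{0\}}\,\dd x_1,\qquad\bullet=\mathrm L,\mathrm R.
\]
Its \emph{incoming} and \emph{outgoing} data are
\begin{equation}\label{data}
\bq^i:=\Pi^+\vl+\Pi^-\vr,\qquad \bq^o:=\Pi^-\vl+\Pi^+\vr.
\end{equation}
\end{definition}

Lemma~\ref{l-reduction} shows that the Neumann data of a solution are square integrable and have mean zero. Thus \eqref{data} is equivalent to
\begin{equation}\label{data2}
\vl=\Pi^+\bq^i+\Pi^-\bq^o,\qquad \vr=\Pi^-\bq^i+\Pi^+\bq^o.
\end{equation}
The proof uses two operators, which describe transmission along rays and the mixing of positive with negative modes:
\begin{equation}\label{operators}
\bS_0:=\Pi^+\bb^{-*}\Pi^++\Pi^-\bb^*\Pi^-,\qquad
\bK:=\Pi^+\bb^*\Pi^-+\Pi^-\bb^{-*}\Pi^+.
\end{equation}
The function spaces in the next statement are defined in \S\ref{s-sobolev}.

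\begin{theorem}\label{t-matrix}
Let $\Omega$ be subcritical for $\lambda\in(0,1)$. For each $\bq^i\in\mathring L^2$, exactly one solution $u\in\dot H^1_{\loc}(\Omega)$ of \eqref{stationary} has incoming data $\bq^i$. Its outgoing data $\bq^o=:\bS(\lambda)\bq^i$ lie in $\mathring L^2$, and
\begin{equation}\label{structure}
\bS(\lambda)=\Pi^+\bb^{-*}\Pi^++\Pi^-\bb^*\Pi^-+R,
\end{equation}
where $R:\mathcal D'(\TT_\lambda;T^*\TT_\lambda)\to C^\infty(\TT_\lambda;T^*\TT_\lambda)$ is smoothing. The scattering matrix $\bS(\lambda)$ acts boundedly on $\mathring H^s$ for every $s\in\RR$, and unitarily on $\mathring H^{-1/2}$. It is given explicitly by
\begin{equation}\label{formula}
\bS(\lambda)=\bS_0(\Id+\bK)^{-1}.
\end{equation}
\end{theorem}

Apart from the added formula \eqref{formula}, this is the main theorem of \cite{LWW} with one misprint corrected. The statement there interchanges $\bb$ and $\bb^{-1}$ in \eqref{structure}. The proof there yields \eqref{structure} as written here, and the interchanged version is false in general (Remark~\ref{r-misprint}).

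For completeness we also deduce the corollary drawn in \cite{LWW}.

\begin{theorem}\label{t-outgoing}
Let $\Omega$ be subcritical for $\lambda\in(0,1)$. Let $f\in L^2(\Omega)$ have bounded support, and take $M$ large depending on that support. Then exactly one $u\in\dot H^1_{\loc}(\Omega)$ satisfies $P(\lambda)u=f$ and has zero incoming data.
\end{theorem}

\subsection{Relation to the literature}
In oceanography, ray tracing over a rough bottom goes back to Longuet-Higgins \cite{LH}, and Baines \cite{Ba} corrected it by means of an integral equation. B\"uhler and Holmes-Cerfon \cite{BH} compute subcritical scattering by combining characteristics with a spectral radiation condition. The uniqueness part of Theorem~\ref{t-matrix} is an input to the limiting absorption principle of \cite{LWW2}.

From \cite{LWW} we take two ideas: the reduction to the equation $\vl=\bb^*\vr$, and the conservation of flux. The proof in \cite{LWW} projects that equation to a $2\times2$ system for the outgoing data. It shows by wavefront set calculus that the system is Fredholm, and removes the kernel by repeated use of a vanishing lemma. It then uses that lemma again to recover the equation from its projection. We start instead from explicit solutions of the unprojected equation, and all of these steps disappear. What remains is one change of variables, one integration by parts, and the invertibility of $\Id+\bK$ for skew-adjoint $\bK$.

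The facts about circle diffeomorphisms in Lemma~\ref{l-K} are classical, although we prove them. Invariance of the flux is the symplectic action studied by Segal \cite{Se} and Nag--Sullivan \cite{NS}. Skew-adjointness of $\bK$ restates the known relation between the off-diagonal blocks of $\bb^*$ and $\bb^{-*}$; see \cite{TT} and \cite[\S1.2]{FVW}. Those two works also prove that the diagonal blocks are invertible. One could therefore reach Theorem~\ref{t-matrix} through the Potapov--Ginzburg transform, which turns an operator preserving an indefinite form into a unitary one (see \cite[\S3.5]{SB}). That route requires inverting a diagonal block, forming a Schur complement, and identifying the four resulting entries modulo smoothing operators. Our contribution is the ansatz \eqref{ansatz}, which replaces this block calculus by the single formula \eqref{formula}.

\subsection{Some Sobolev spaces}\label{s-sobolev}
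The space $\dot H^1_{\loc}(\Omega)$ consists of the functions that are $H^1$ on bounded parts of $\Omega$ and have zero trace on $\partial\Omega$. The space $\mathring H^s$ consists of the mean-zero one-forms $\bv=\sum_{k\ne0}\widehat\bv(k)e^{ickx_1}\dd x_1$ on $\TT_\lambda$ with $\sum|k|^{2s}|\widehat\bv(k)|^2<\infty$, and $\mathring L^2:=\mathring H^0$. On these spaces $\Pi^++\Pi^-=\Id$. The notation
\[
\langle\bv,\bv'\rangle:=\sum_{k\neq0}|k|^{-1}\,\widehat\bv(k)\overline{\widehat{\bv'}(k)},\qquad\|\bv\|^2:=\langle\bv,\bv\rangle
\]
always refers to $\mathring H^{-1/2}$. An operator is \emph{smoothing} if it is bounded from $H^s$ to $H^{s'}$ for all $s,s'$. We use the standard fact that pullback by a smooth diffeomorphism of the circle is bounded on every $H^s$. Since $\bb^*$ and $\bb^{-*}$ preserve integrals, they are bounded on every $\mathring H^s$.

\section{Characteristics and Cauchy data}

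Rescaling $x_1$ multiplies $P(\lambda)$, the data and the norms by constants, so from now on we take $c=1$. In the coordinates $y_\pm:=x_1\pm x_2$, the operator $P(\lambda)$ is a nonzero multiple of $\partial_{y_+}\partial_{y_-}$. The surface is the diagonal. The bottom is the curve $y_\pm=\sigma_\pm(x_1)$, which is the graph of $b$. Thus
\[
\Omega=\{y_+<y_-<b(y_+)\}.
\]

\begin{lemma}\label{l-reduction}
The map $u\mapsto(\vl,\vr)$ is a bijection from the solutions of \eqref{stationary} in $\dot H^1_{\loc}(\Omega)$ onto the pairs in $\mathring L^2\times\mathring L^2$ with $\vl=\bb^*\vr$.
\end{lemma}

\begin{proof}
Let $u$ be a solution. Every line $y_\pm=\mathrm{const}$ meets $\Omega$ in a nonempty interval, so $\partial_{y_\pm}u$ is a function of $y_\pm$ alone. This function is in $L^2_{\loc}(\RR)$ by Fubini's theorem. Hence $u=w_+(y_+)+w_-(y_-)$ with $w_\pm\in H^1_{\loc}(\RR)$. Vanishing on the surface means $w_+=-w_-$, and vanishing on the bottom then means $w_-\circ b=w_-$. Therefore
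\begin{equation}\label{dalembert}
u=\tfrac14\big(w(y_-)-w(y_+)\big),\qquad w\in H^1_{\loc}(\RR),\quad w\circ b=w.
\end{equation}
Conversely, every such $w$ gives a solution, and $u$ determines $w$ up to a constant.

Near the surface, $\partial_{x_2}u=-\frac14(w'(y_-)+w'(y_+))$ is continuous in $x_2$ with values in $L^2_{\loc}(\RR_{x_1})$. So the Neumann data are well defined, and $\bv_\bullet=\dd w|_{\mathcal J_\bullet}$. They have mean zero because $b$ maps the left endpoint of $\mathcal J_\bullet$ to the right one. The identity $w\circ\bb=w$ gives $\vl=\bb^*\vr$.

Finally, the intervals $b^n(\overline{\jr})$, $n\in\mathbb Z$, form a locally finite tiling of $\RR$. A primitive of any $\vr\in\mathring L^2$ takes equal values at the ends of $\jr$, so it has exactly one $b$-invariant extension $w\in H^1_{\loc}(\RR)$. Thus each $\vr$ comes from exactly one solution.
\end{proof}

\section{Scattering matrix}

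Define the \emph{flux form} on $\mathring H^{-1/2}$ by
\[
\bF(\bv,\bv'):=\langle\Pi^+\bv,\Pi^+\bv'\rangle-\langle\Pi^-\bv,\Pi^-\bv'\rangle=\sum_{k\ne0}k^{-1}\,\widehat\bv(k)\overline{\widehat{\bv'}(k)}.
\]
For smooth $\bv=\dd w$ and $\bv'$, Parseval's identity gives $\bF(\bv,\bv')=\frac{i}{2\pi}\int w\,\overline{\bv'}$. This integral is unchanged by an orientation-preserving change of variable. By density,
\begin{equation}\label{flux}
\bF(\bb^*\bv,\bb^*\bv')=\bF(\bv,\bv'),\qquad\bv,\bv'\in\mathring H^{-1/2}.
\end{equation}

\begin{lemma}\label{l-K}
The operator $\bK$ is skew-adjoint on $\mathring H^{-1/2}$, and it is smoothing.
\end{lemma}

\begin{proof}
By \eqref{flux},
\[
\langle\Pi^+\bb^*\Pi^-\bp,\bp'\rangle
=\bF(\bb^*\Pi^-\bp,\Pi^+\bp')
=\bF(\Pi^-\bp,\bb^{-*}\Pi^+\bp')
=-\langle\bp,\Pi^-\bb^{-*}\Pi^+\bp'\rangle.
\]
So the second term of $\bK$ is minus the adjoint of the first, and $\bK$ is skew-adjoint.

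Let $\beta:\RR\to\RR$ be a lift of $\bb$ or of $\bb^{-1}$. The nonzero entries of $\bK$ in the Fourier basis have the form
\begin{equation}\label{entries}
\frac1{2\pi}\int_0^{2\pi}e^{i(k\beta(\theta)-j\theta)}\beta'(\theta)\,\dd\theta,\qquad jk<0.
\end{equation}
As $j$ and $k$ have opposite signs, the phase is $\pm(|j|+|k|)\phi$, where $\phi$ is a convex combination of $\beta(\theta)$ and $\theta$. Thus $\phi'\ge\min(1,\min\beta')>0$, and $\phi'$ is periodic and bounded in every $C^n$ uniformly in $j,k$. Integrating by parts $n$ times bounds \eqref{entries} by $C_n(|j|+|k|)^{-n}$. Hence $\bK$ is smoothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-matrix}]
\emph{Existence.} Given $\bp\in\mathring L^2$, carry its positive modes along the rays from the left end and its negative modes from the right end:
\begin{equation}\label{ansatz}
\vl:=\Pi^+\bp+\bb^*\Pi^-\bp,\qquad\vr:=\bb^{-*}\Pi^+\bp+\Pi^-\bp.
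\end{equation}
Then $\vl=\bb^*\vr$, so by Lemma~\ref{l-reduction} these are the Neumann data of a solution. Substituting into \eqref{data} gives
\begin{equation}\label{key}
\bq^i=(\Id+\bK)\bp,\qquad\bq^o=\bS_0\bp.
\end{equation}
A bounded skew-adjoint operator has imaginary spectrum, so $\bQ:=(\Id+\bK)^{-1}$ exists on $\mathring H^{-1/2}$. It satisfies
\[
\bQ=\Id-\bK+\bK\bQ\bK.
\]
Since $\bK$ is smoothing, the right side is bounded on every $\mathring H^s$. In particular, for any $\bq^i\in\mathring L^2$ we may take $\bp=\bQ\bq^i\in\mathring L^2$. This gives a solution with incoming data $\bq^i$ and outgoing data $\bS_0\bQ\bq^i$.

\emph{Uniqueness.} For any solution, \eqref{data}, Lemma~\ref{l-reduction} and \eqref{flux} give
\begin{equation}\label{isometry}
\|\bq^i\|^2-\|\bq^o\|^2=\bF(\vl,\vl)-\bF(\vr,\vr)=0.
\end{equation}
If $\bq^i=0$, then $\bq^o=0$, so $\vl=\vr=0$ by \eqref{data2} and $u=0$ by Lemma~\ref{l-reduction}.

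\emph{Structure.} We have shown that $\bS(\lambda)=\bS_0\bQ$. This is \eqref{formula}, and both factors are bounded on every $\mathring H^s$. Consequently
\[
R:=\bS(\lambda)-\bS_0=-\bS(\lambda)\bK
\]
is smoothing. The last expression is defined on all of $\mathcal D'$, which proves \eqref{structure}.

\emph{Unitarity.} By \eqref{isometry} and density, $\bS(\lambda)$ is an isometry of $\mathring H^{-1/2}$. Complex conjugation exchanges positive and negative modes. So if $u$ has incoming data $\overline{\bq}$, the solution $\overline u$ has outgoing data $\bq$. The range of the isometry therefore contains the dense subspace $\mathring L^2$, and $\bS(\lambda)$ is unitary.
\end{proof}

\begin{remark}
Since $R=-\bS(\lambda)\bK$, the error made by ray tracing has exactly the size
$\|\bS(\lambda)\bq-\bS_0\bq\|=\|\bK\bq\|$. It can thus be computed from the integrals \eqref{entries} without solving the scattering problem.
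\end{remark}

\begin{remark}\label{r-misprint}
Suppose that \eqref{structure} also held with $\bb$ and $\bb^{-1}$ interchanged. Then the diagonal blocks of $\bb^*-\bb^{-*}$ would be smoothing, as the off-diagonal blocks are by the bound on \eqref{entries}. Testing on mean-zero forms that are singular at just one point would give $\bb=\bb^{-1}$ on $\TT_\lambda$. But for a narrow bump, $\bb$ fixes an arc pointwise and is not the identity. On the complementary arc it is increasing, so it is not an involution.
\end{remark}

\section{Outgoing resolvent}

The deduction of Theorem~\ref{t-outgoing} follows \cite{LWW}.

\begin{proof}[Proof of Theorem~\ref{t-outgoing}]
Write the equation as $\partial_{y_+}\partial_{y_-}u=\tilde f$, where $\tilde f$ is a constant multiple of $f$, extended by zero. The function
\[
U(y_+,y_-):=-\int_{-\infty}^{y_+}\int_{y_-}^{\infty}\tilde f(s_+,s_-)\,\dd s_-\,\dd s_+
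\]
is continuous, lies in $H^1_{\loc}(\RR^2)$, and solves this equation. It vanishes on the bottom and far out in the ends of $\overline\Omega$, since there the quadrant of integration meets the support of $\tilde f$ in a null set. Its surface value $g(\theta):=U(\theta,\theta)$ has compact support, and $g'\in L^2$ by the Cauchy--Schwarz inequality. The locally finite sum $h:=\sum_{n\ge0}g\circ b^n$ lies in $H^1_{\loc}(\RR)$ and satisfies $h-h\circ b=g$. Hence
\[
u_0:=U+h(b(y_+))-h(y_-)
\]
solves the equation and vanishes on both boundary components. Far out in either end, $h\circ b=h$ and $u_0=h(y_+)-h(y_-)$. So for large $M$ the Neumann data of $u_0$ lie in $\mathring L^2$. To obtain $u$, subtract from $u_0$ the solution of \eqref{stationary} with the same incoming data. Uniqueness follows from Theorem~\ref{t-matrix} applied to a difference of solutions.
\end{proof}

\end{document}
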